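\documentclass[aps,pra,onecolumn,10pt]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Lp}{\mathcal{L}_+}
\newcommand{\Lm}{\mathcal{L}_-}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact statics and instability of atomic dark-bright solitons
pinned by delta-like impurities of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a dark-bright soliton centered on a delta-like impurity in a two-component Bose-Einstein condensate, with no restriction on the impurity strengths or on the number of bright atoms. For a uniform background, we find the stationary state in closed form and reduce its Bogoliubov-de Gennes problem to an explicit algebraic equation. We obtain the exact threshold at which the effective potential felt by the soliton turns from a barrier into a well, and prove that the soliton is linearly unstable on \emph{both} sides of it. In particular, an impurity in the bright component alone destabilizes the soliton whatever its sign and strength. Near the threshold we derive the oscillation frequency and the growth rate due to sound emission. We also prove that the instability persists in every sufficiently weak harmonic trap.
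\end{abstract}

\pacs{05.45.Yv, 03.75.Mn, 03.75.Kk}
\maketitle

\section{Introduction}

Binary Bose-Einstein condensates (BECs) support nonlinear waves that have no single-component counterpart. A basic example is the dark-bright (DB) soliton, in which a density notch of one species holds a localized cloud of the other \cite{BA}. These structures have been created and followed in $^{87}$Rb experiments \cite{hamburg,hamner,middel}. Since the relevant scattering lengths are nearly equal, they are well described by the integrable Manakov system, supplemented by external potentials.

A focused laser beam acts on such a soliton as a localized impurity. For single-component dark solitons, a particle description was given in Ref.~\cite{gt}. Pelinovsky and Kevrekidis \cite{PK} showed that a black soliton pinned by a \emph{weak} localized potential is unstable at maxima and at minima of its effective potential. Ianni, Le Coz and Royer \cite{ILR} proved linear instability for a repulsive delta potential of any strength. For DB solitons, Achilleos, Kevrekidis, Rothos and Frantzeskakis \cite{AKRF} derived a conservative equation of motion for weak impurities and a small bright component. They found that an attractive (repulsive) impurity in the bright component acts as a barrier (well), and they detected oscillatory instabilities numerically. Later works examined scattering, by experiments, simulations and variational approximations \cite{alvarez,hansen,AC}. We are not aware of an exact treatment of the pinned DB soliton, or of a proof of its stability or instability.

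Here we solve the problem of Ref.~\cite{AKRF} for the centered soliton without perturbation theory. We find the state and its Bogoliubov-de Gennes (BdG) characteristic equation explicitly, and show that the exchange of barrier and well holds at every impurity strength. The main result is that the well does not stabilize the soliton: on a uniform background, the state is unstable unless the impurity strengths in the two components satisfy one exact relation. The main difficulty is to exclude radiationless oscillations, i.e., eigenvalues embedded in the continuous spectrum, far from any perturbative regime. The exact BdG solutions make this possible. All results are analytical.

Section II contains the model, the stationary states and the BdG solutions. In Sec.~III we locate the threshold and establish the instability. Section IV treats small oscillations and the harmonic trap, and Sec.~V gives our conclusions. Three appendices complete the proofs.

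\section{Model and analytical considerations}

\subsection{Setup}

We use the dimensionless Gross-Pitaevskii equations of Ref.~\cite{AKRF},
\begin{align}
i\partial_t u_d&=-\tfrac12\partial_x^2u_d+\left[\tfrac12\Omega^2x^2+b_1\delta(x)\right]u_d+\left(|u_d|^2+|u_b|^2-1\right)u_d,\label{gp1}\\
i\partial_t u_b&=-\tfrac12\partial_x^2u_b+\left[\tfrac12\Omega^2x^2+b_2\delta(x)\right]u_b+\left(|u_d|^2+|u_b|^2-1+\tfrac12D^2\right)u_b.\label{gp2}
\end{align}
The chemical potential of the dark component is scaled to $1$, and that of the bright one is $1-D^2/2$, with $D>0$. The strengths $b_1,b_2$ are arbitrary real numbers, and $\chi=\int_{-\infty}^{\infty}|u_b|^2dx$ is the number of bright atoms. We take $\Omega=0$ until Sec.~\ref{sec:trap}. It is convenient to define
\begin{equation}
\sigma=\sqrt{1+b_2^2/4}-b_2/2,\qquad r=1/\sigma,\qquad\text{so that}\quad b_2=r-\sigma .
\end{equation}

The centered DB soliton is a real stationary state $U=(U_1,U_2)=(u,v)$, with $u$ odd and $v$ even, both positive for $x>0$, and $(u,v)\to(1,0)$ as $x\to\infty$. On $x>0$ it obeys
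\begin{equation}
Hu=0,\qquad Hv=-D^2v,\qquad u(0)=0,\qquad v'(0)=b_2v(0),\label{stat}
\end{equation}
where $H=-\partial_x^2+W$ and $W=2(u^2+v^2-1)$. Thus $b_1$ affects its stability but not its shape. From now on we work on the half-line, with the inner product $\langle\cdot,\cdot\rangle$ of $L^2(0,\infty)$.

\subsection{Exact stationary states}

Stationary Manakov states can be built from reflectionless potentials \cite{dubrovin,SA}. Guided by the two-soliton case, for $0<D<\sigma$ we put
\begin{equation}
f=\sigma\cosh x+\sinh x,\qquad g=\sigma\cosh Dx+D\sinh Dx,\qquad \tau=\sigma+\int_0^xfg\,dx' .
\end{equation}
The solution of Eq.~(\ref{stat}) is then
\begin{equation}
u=\frac{fg'}{D\tau}-D,\qquad v=v_0\frac{f}{\tau},\qquad v_0=\sqrt{\sigma^2-D^2}.\label{sol}
\end{equation}
For $b_2=0$ this is the familiar pair $u=\tanh Dx$, $v=\sqrt{1-D^2}\sech Dx$.

To verify Eq.~(\ref{sol}), note that $(1-D^2)\tau=f'g-fg'$, so $1+Du=f'g/\tau$. With $s=fg/\tau$, and using $g^2-g'^2/D^2=v_0^2$, we find
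\begin{equation}
v^2=s^2-(u+D)^2,\qquad s'=1+D^2+2Du-s^2,\qquad su'=D(1-u^2)+us'.\label{first}
\end{equation}
The first two relations give $W=-2s'$. Differentiating the third gives $u''=Wu$, and differentiating $v'/v=f'/f-s$ gives $v''=(W+D^2)v$. At the origin, $s=\sigma$, $u=0$, $u'=Dr$ and $v'/v=r-\sigma$. Moreover, $u'=D/s>0$ at any zero of $u$, so $u>0$ for $x>0$. Finally, $(s,u,v)\to(1+D,1,0)$ exponentially.

The state is the minimizer of the energy in its symmetry class, uniquely up to constant phases. Indeed, let
\begin{equation}
\mathcal G[F,G]=\int_0^\infty\left[|F'|^2+|G'|^2+D^2|G|^2+(|F|^2+|G|^2-1)^2\right]dx+b_2|G(0)|^2 .
\end{equation}
For $F(0)=0$, integration by parts yields
\begin{equation}
\mathcal G[F,G]-\mathcal G[u,v]=\int_0^\infty\left[u^2|(F/u)'|^2+v^2|(G/v)'|^2+(|F|^2+|G|^2-u^2-v^2)^2\right]dx.\label{min}
\end{equation}

Equations (\ref{first}) also show that $H\psi_\kappa=-\kappa^2\psi_\kappa$ for
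\begin{equation}
\psi_\kappa=e^{-\kappa x}\,\frac{\kappa^2+s\kappa+Du}{\kappa(\kappa+\sigma)} .
\end{equation}
In particular, $v=v_0\psi_D$. The boundary values are
\begin{equation}
\psi_\kappa(0)=1,\qquad b_2-\psi_\kappa'(0)=(\kappa^2-D^2)\,n(\kappa),\qquad n(\kappa)=\frac{\kappa+r}{\kappa(\kappa+\sigma)}.\label{weyl}
\end{equation}
Integrating the derivative of the Wronskian of $v$ and $\psi_\kappa$ gives $\int_0^\infty v\psi_\kappa\,dx=v_0n(\kappa)$. Hence
\begin{equation}
\chi=2v_0^2n(D)=2\left(\frac1D-D\right)-2b_2,\qquad D=\sqrt{1+\Big(\frac{\chi+2b_2}{4}\Big)^2}-\frac{\chi+2b_2}{4}.\label{chi}
\end{equation}
Every $\chi>0$ corresponds to exactly one $D\in(0,\sigma)$. The impurity changes the free-soliton relation only by the shift $\chi\to\chi+2b_2$.

\subsection{Exact solution of the BdG equations}

Let $Y=(Y_1,Y_2)$ and $Z=(Z_1,Z_2)$ be the perturbations of the real and imaginary parts of $(u_d,u_b)$, with time dependence $e^{\lambda t}$. They satisfy
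\begin{equation}
\Lm Z=2\lambda Y,\qquad \Lp Y=-2\lambda Z,\qquad \Lm=\diag(H,H+D^2),\qquad\Lp=\Lm+4UU^T.\label{bdg}
\end{equation}
The soliton is linearly unstable if there is a square-integrable solution with $\re\lambda>0$. The essential spectrum of $\Lp$ starts at $\min(4,D^2)>0$, and that of $\Lm$ starts at $0$.

The problem splits into two parity sectors. For perturbations with the parity of the soliton, $\Lm\ge0$, because $u$ and $v$ are positive solutions of Eq.~(\ref{stat}). It follows that $\Lp>0$, and $\langle Z,\Lm Z\rangle=-4\lambda^2\langle Z,\Lp^{-1}Z\rangle$ gives $\lambda^2\le0$. We therefore consider only the other sector, which contains the displacement of the soliton:
\begin{equation}
Y_1'(0)=b_1Y_1(0),\qquad Y_2(0)=0,\qquad\text{and the same for }Z.\label{bc}
\end{equation}
In terms of $A=Y+iZ$, $B=Y-iZ$ and $\Lambda=2i\lambda$, Eq.~(\ref{bdg}) becomes
\begin{equation}
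(\Lm-\Lambda)A=(\Lm+\Lambda)B=-2\,[U\cdot(A+B)]\,U.\label{AB}
\end{equation}

We solve it by products of the functions $\psi_\kappa$, following the classical method of squared eigenfunctions \cite{kaup} (see Ref.~\cite{WA} for exact BdG modes of gray solitons). With $\kappa_1=0$ and $\kappa_2=D$, define
\begin{equation}
I_j^\kappa=\frac{U_j\psi_\kappa'-U_j'\psi_\kappa}{\kappa^2-\kappa_j^2},\qquad (I_j^\kappa)'=U_j\psi_\kappa,
\end{equation}
where $I_2^D$ is understood as a limit. Direct differentiation gives
$H(U_jI_j^\kappa)=-\kappa^2U_jI_j^\kappa-4U_jU_j'\psi_\kappa$ and $H\psi_\kappa'=-\kappa^2\psi_\kappa'-W'\psi_\kappa$. Thus $\psi_\kappa'-\sum_jU_jI_j^\kappa$ solves the same equation as $\psi_\kappa$. Comparing the two at infinity, we obtain
\begin{equation}
\psi_\kappa'-\sum_jU_jI_j^\kappa=E(\kappa)\psi_\kappa,\qquad E(\kappa)=\frac1\kappa-\kappa,\label{lax}
\end{equation}
first for $\re\kappa>0$ and then, by continuation, for other $\kappa$.

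Now take $\beta^2-\alpha^2=\Lambda$ and set
\begin{equation}
A_j=\psi_\alpha I_j^\beta,\qquad B_j=\psi_\beta I_j^\alpha.\label{prod}
\end{equation}
Differentiation and Eq.~(\ref{lax}) give, respectively,
\begin{align}
(\Lm-\Lambda)A&=(\Lm+\Lambda)B=-2(\psi_\alpha\psi_\beta)'\,U,\\
U\cdot(A+B)&=(\psi_\alpha\psi_\beta)'-[E(\alpha)+E(\beta)]\psi_\alpha\psi_\beta .
\end{align}
Introduce the notation
\begin{equation}
p=\sqrt{D^2-\Lambda},\quad q=\sqrt{D^2+\Lambda},\quad h(\kappa)=\frac1{n(\kappa)},\quad\varphi(\kappa)=\frac{(\kappa+\sigma)^2(r-\kappa)}{r+\kappa}=\sigma^2-\kappa^2+2b_2h(\kappa).
\end{equation}
There are then three types of solutions of Eq.~(\ref{AB}):
\begin{itemize}
\item $\Psi_\alpha$ is given by Eq.~(\ref{prod}) with $\beta=1/\alpha$.
\item $\Psi_p$ is given by Eq.~(\ref{prod}) with $(\alpha,\beta)=(p,D)$, after adding $[E(p)+E(D)]\psi_p/v_0$ to $A_2$ and multiplying the whole solution by $h(p)$.
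\item $\Psi_q$ is given by Eq.~(\ref{prod}) with $(\alpha,\beta)=(D,q)$, after adding $[E(q)+E(D)]\psi_q/v_0$ to $B_2$ and multiplying the whole solution by $h(q)$.
\end{itemize}
The added terms are annihilated by $H+D^2\mp\Lambda$, and they cancel the unwanted part of $U\cdot(A+B)$.

For $\re\lambda>0$, the two relevant roots of $\alpha^{-2}-\alpha^2=\Lambda$ are
\begin{equation}
\alpha_1=\tfrac12(K_1-iK_2),\qquad\alpha_2=\tfrac12(K_2-iK_1),\qquad K_{1,2}=\sqrt{1+\lambda}\pm\sqrt{1-\lambda}.
\end{equation}
The solutions $\Psi_{\alpha_1},\Psi_{\alpha_2},\Psi_p,\Psi_q$ are asymptotic to the four decaying modes of the uniform background, with rates $K_1,K_2,p,q$. Their asymptotic amplitudes do not vanish, because $\alpha_{1,2}$, $p$ and $q$ are not real. They therefore span the square-integrable solutions; at $\lambda=1$, where $K_1=K_2$, the second is replaced by a difference quotient.

At the origin, $I_1^\kappa=-Dr/\kappa^2$, $(I_1^\kappa)'=0$ and $I_2^\kappa=-v_0n(\kappa)$. Let
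\begin{equation}
\eps=b_1-b_2,\qquad M(\kappa)=b_1-\psi_\kappa'(0)=(\kappa^2-D^2)n(\kappa)+\eps .
\end{equation}
Imposing Eq.~(\ref{bc}), we conclude that the unstable eigenvalues are precisely the roots with $\re\lambda>0$ of
\begin{equation}
\frac1{K_1-K_2}\det\begin{pmatrix}
\alpha_1^2M(\alpha_1)&\alpha_2^2M(\alpha_2)&[\eps h(p)-\Lambda]/D^2&\eps h(q)/q^2\\[2pt]
\alpha_1^{-2}M(1/\alpha_1)&\alpha_2^{-2}M(1/\alpha_2)&\eps h(p)/p^2&[\eps h(q)+\Lambda]/D^2\\[2pt]
n(1/\alpha_1)&n(1/\alpha_2)&-\varphi(p)/v_0^2&1\\[2pt]
n(\alpha_1)&n(\alpha_2)&1&-\varphi(q)/v_0^2
\end{pmatrix}=0.\label{evans}
\end{equation}
The rows are the values at $x=0$ of $(A_1'-b_1A_1)/(Dr)$, $(B_1'-b_1B_1)/(Dr)$, $-A_2/v_0$ and $-B_2/v_0$.

\section{The threshold and the instability}\label{sec:main}

Define the threshold
\begin{equation}
b_c=b_2\left(1-\frac{D^2}{\sigma^2}\right),\label{bcrit}
\end{equation}
with $D$ given by Eq.~(\ref{chi}). Our main result is that, \emph{for every $\chi>0$ and all real $b_1,b_2$:}
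\begin{itemize}
\item[(i)] \emph{if $b_1>b_c$, there is exactly one eigenvalue with $\re\lambda>0$, and it is real;}
\item[(ii)] \emph{if $b_1<b_c$, there is at least one eigenvalue with $\re\lambda>0$, and there are at most two.}
\end{itemize}
Since $b_c$ has the sign of $b_2$, an impurity in the bright component alone falls under (i) if it is attractive, and under (ii) if it is repulsive. For equal impurities, $b_1-b_c=b_2D^2r^2$, and the roles are reversed.

We begin by counting the negative eigenvalues of $\mathcal L_\pm$ subject to Eq.~(\ref{bc}). If the condition on the first component is replaced by a Dirichlet condition, then $\Lm\ge0$ and $\Lp>0$, since $u>0$. Each operator thus has at most one negative eigenvalue. The operator $\Lm$ always has one, because $M(\kappa)$ runs from $-\infty$ to $+\infty$ on $\kappa>0$ and so has a zero. It has no kernel, because $H\psi=0$ has no square-integrable solution.

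For $\Lp$, observe that both $\partial_xU$ and $\partial_\sigma U$ (at fixed $D$) are decaying solutions of $\Lp Y=0$ on $x>0$. At the origin they equal $(Dr,b_2v_0)$ and $(0,\sigma/v_0)$, and their first components have slopes $0$ and $-Dr^2$. Therefore
\begin{equation}
Y^0=\frac{\sigma}{D}\left(\partial_xU-b_2rv_0^2\,\partial_\sigma U\right)\qquad\text{satisfies}\qquad Y^0(0)=(1,0),\quad (Y_1^0)'(0)=b_c .\label{Y0}
\end{equation}
Any admissible $Y$ can be written as $aY^0+\tilde Y$ with $\tilde Y(0)=0$, and then
\begin{equation}
\langle Y,\Lp Y\rangle=(b_1-b_c)|a|^2+\langle\tilde Y,\Lp\tilde Y\rangle .
\end{equation}
Hence $\Lp>0$ for $b_1>b_c$, while for $b_1<b_c$ it is invertible with one negative eigenvalue. For a soliton of negative inertial mass, these are the cases of an effective barrier and an effective well, respectively.

The form $\langle Y,\Lp Y\rangle+\langle Z,\Lm Z\rangle$ is conserved by the linearized flow. It thus vanishes on the span of all generalized eigenvectors with $\re\lambda>0$. Since neither operator has a kernel, the dimension of this span cannot exceed the total number of negative eigenvalues. This gives the upper bounds in (i) and (ii). To prove that unstable eigenvalues exist, we use the operator framework of Refs.~\cite{PK,CP}.

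\subsection{Effective barrier}

Let $b_1>b_c$, and consider the self-adjoint operator $\Lm+c\Lp^{-1}$ for $c>0$. It is a relatively compact perturbation of an operator with symbols $k^2+c/(k^2+4)$ and $k^2+D^2+c/(k^2+D^2)$, so its essential spectrum is strictly positive. For small $c$ it has a negative eigenvalue. For large $c$ it is positive, because $\Lp-\Lm$ is bounded and $\Lp+c\Lp^{-1}\ge2\sqrt c$. Its lowest eigenvalue therefore vanishes at some $c>0$, and $\lambda=\sqrt c/2$ is an eigenvalue of Eq.~(\ref{bdg}). This proves (i).

\subsection{Effective well}

Let $b_1<b_c$. The form domain of $\Lp$, with the product $[Y,\tilde Y]=\langle Y,\Lp\tilde Y\rangle$, is a Pontryagin space with one negative square. Pontryagin's theorem \cite{pontryagin} states that a bounded self-adjoint operator on such a space has an eigenvector with $[Y,Y]\le0$. We apply it to
\begin{equation}
(\Lm\Lp+c)^{-1}=\Lp^{-1}\left(\Lm+c\Lp^{-1}\right)^{-1}.
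\end{equation}
This operator exists and is bounded for large $c>0$, because the generator of Eq.~(\ref{bdg}) is a bounded perturbation of a skew-adjoint operator. It is injective, and it is symmetric with respect to $[\cdot,\cdot]$. Consequently, $\Lm\Lp Y=\Lambda^2Y$ for some $Y\neq0$ and some complex $\Lambda^2=-4\lambda^2$.

The value $\Lambda=0$ is impossible, since $\mathcal L_\pm$ have no kernel. A real $\Lambda\ne0$ would be an embedded eigenvalue, describing an oscillation that emits nothing. In Appendix \ref{app:emb} we use the exact solutions to prove that there is no such eigenvalue for any $b_1<b_c$. Thus $\Lambda^2\notin[0,\infty)$, and one of $\pm\lambda$ has a positive real part. This proves (ii).

\section{Small oscillations and trapped condensates}

\subsection{Frequency and growth rate near the threshold}

Let $Z^0$ be the bounded solution of $\Lm Z^0=Y^0$ that satisfies Eq.~(\ref{bc}). It is unique, because the bounded homogeneous solutions, spanned by $(u,0)$ and $(0,v)$, violate those conditions. Define
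\begin{equation}
m=\langle Y^0,Z^0\rangle,\qquad Z_\infty=\lim_{x\to\infty}Z_1^0 .
\end{equation}
Here $m$ plays the role of the inertial mass, and $Z_\infty$ measures the phase change far from a moving soliton. As shown in Appendix \ref{app:exp}, for any $b_2$ the small unstable eigenvalues are the roots with $\re\lambda>0$ of
\begin{equation}
b_1-b_c=-4\lambda^2\left[m-Z_\infty^2\lambda+O(\lambda^2)\right].\label{disp}
\end{equation}
The cubic term is the reaction of the emitted sound, analogous to the one found for dark solitons in Ref.~\cite{PK}. Suppose that $m<0$ at $b_1=b_c$. Slightly above the threshold, the unstable eigenvalue is $\lambda\simeq[(b_1-b_c)/(4|m|)]^{1/2}$. Slightly below it, there is a pair $\lambda=\Gamma\pm i\omega$ with
\begin{equation}
\omega^2=\frac{b_c-b_1}{4|m|},\qquad\Gamma=\frac{Z_\infty^2}{8m^2}\,(b_c-b_1),\label{osc}
\end{equation}
up to terms of order $(b_c-b_1)^2$. At $b_1=b_c$ there is no unstable eigenvalue: it would persist slightly above $b_c$, alongside the small real one, in contradiction with (i).

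Consider first weak impurities, with $\chi$ arbitrary. At $b_1=b_2=0$ we have $Y^0=U'/D$ and $Z^0=-(1,\,Dxv)/(2D^2)$, so that
\begin{equation}
m=-\frac{1+D^2}{4D^3},\qquad Z_\infty=-\frac1{2D^2}.
\end{equation}
For $b_1=0$ and small $b_2>0$, Eq.~(\ref{osc}) gives, to leading order,
\begin{equation}
\omega^2\simeq\frac{D^3(1-D^2)}{1+D^2}\,b_2,\qquad\Gamma\simeq\frac{D^2(1-D^2)}{2(1+D^2)^2}\,b_2 .\label{weak}
\end{equation}
This frequency agrees with the curvature of the effective potential of Ref.~\cite{AKRF} at $\Omega=0$. The growth rate $\Gamma$ is absent from that conservative description.

Consider next $b_1=0$ and $\chi\to0$, with $b_2$ arbitrary. Then $u\to\tanh x$, $m\to-1/2$ and $Z_\infty\to-1/2$, while Eq.~(\ref{chi}) gives $b_c\simeq b_2\chi/\sqrt{4+b_2^2}$. For $b_2>0$ we obtain
\begin{equation}
\omega^2\simeq\frac{b_2\chi}{2\sqrt{4+b_2^2}},\qquad\Gamma\simeq\frac{b_2\chi}{8\sqrt{4+b_2^2}},
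\end{equation}
so both quantities saturate for a strong impurity. In both regimes $m<0$ on the threshold. Hence, for weak $b_2$ at fixed $\chi$, and for small $\chi$ at fixed $b_2$, the soliton is free of unstable eigenvalues \emph{if and only if} $b_1=b_c$.

\subsection{Weak harmonic trap}\label{sec:trap}

Now let $\Omega>0$, keeping $b_1$, $b_2$ and $D\in(0,\sigma)$ fixed. The centered soliton $(u_\Omega,v_\Omega)$ is defined as a minimizer of the energy among states with odd $u_d$ and even $u_b$, taken nonnegative for $x>0$. In Appendix \ref{app:trap} we prove that, as $\Omega\to0$, it converges locally uniformly to Eq.~(\ref{sol}), and that its bright atom number converges to Eq.~(\ref{chi}). We also prove that \emph{every root of Eq.~(\ref{evans}) with $\re\lambda>0$ is a limit of BdG eigenvalues of the trapped soliton.}

It follows that, for $b_1\ne b_c$, the trapped soliton is linearly unstable for \emph{all} sufficiently small $\Omega$, with a growth rate that stays bounded away from zero. This is consistent with the stability found in Ref.~\cite{AKRF} for small $\chi$ at $\Omega=0.1$. It shows that such stability depends on the confinement, and is lost when the trap is weakened at fixed chemical potentials.

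\section{Conclusions}

We have obtained the DB soliton centered on a delta-like impurity in closed form, together with an algebraic equation for its unstable eigenvalues. The exact threshold (\ref{bcrit}) extends the barrier-well criterion of Ref.~\cite{AKRF} to arbitrary impurity strengths and atom numbers. On a uniform background, and in every sufficiently weak trap, the soliton is unstable on either side of this threshold. Near the threshold we found the oscillation frequency and the rate at which sound emission amplifies the motion.

Our statements concern linear stability, centered states and equal scattering lengths. On the threshold itself we have settled only the case $m<0$, and the result for the trap gives no explicit bound on $\Omega$. Natural next steps are the off-center states, the crossover to a discrete spectrum in tighter traps, and the nonlinear outcome of the instability.

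\appendix

\section{Absence of embedded eigenvalues}\label{app:emb}

We show that, for real $\Lambda\neq0$ and $b_1<b_c$, Eqs.~(\ref{bc}) and (\ref{AB}) have no square-integrable solution other than zero. By exchanging $A$ and $B$, we may take $\Lambda>0$. Write $b=b_2$, $V=v_0^2$ and $\theta=D^2r^2<1$, so that the hypothesis reads $\eps<\eps_c=-b\theta$. Let $0<\alpha<1<\beta=1/\alpha$ solve $\beta^2-\alpha^2=\Lambda$. Subscripts on $n,h,\varphi,M$ denote their arguments. We use the elementary relations
\begin{gather}
n_\alpha=r\,\frac{\sigma+\beta}{\sigma+\alpha},\qquad n_\alpha n_\beta=r^2,\qquad n_\beta<n_\alpha\le\beta^4n_\beta,\label{e1}\\
(\sigma^2-\alpha^2)n_\alpha=-\varphi_\beta n_\beta=\beta-\alpha-b,\qquad \beta^2-q^2=\alpha^2-D^2.\label{e2}
\end{gather}
Equations (\ref{e2}) also hold under $\alpha\leftrightarrow\beta$, $q\to p$. For $\kappa>0$, the function $h$ increases and $h/\kappa^2$ decreases, with nonzero derivatives. In particular,
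\begin{equation}
S=\frac{h_q/q^2-h_\beta/\beta^2}{\beta^2-q^2}>0 .
\end{equation}
All difference quotients are extended by continuity.

\subsection{Reduction to a single solution}

Define $y=n_\alpha+n_\beta\varphi_q/V$ and, for $\Lambda<D^2$, $z=n_\beta+n_\alpha\varphi_p/V$. By Eq.~(\ref{e2}), $y=(\alpha^2-D^2)\hat y$ and $z=(\beta^2-D^2)\hat z$, where
\begin{equation}
V\hat y=n_\alpha+n_\beta\xi,\quad V\hat z=n_\beta+n_\alpha\zeta,\qquad
\xi=1-2b\,\frac{h_\beta-h_q}{\beta^2-q^2},\quad\zeta=1-2b\,\frac{h_\alpha-h_p}{\alpha^2-p^2}.\label{yz}
\end{equation}
Both $\hat y$ and $\hat z$ are positive. For $b\le0$ this follows from $\xi,\zeta\ge1$. For $b>0$ we have $p<D<\sigma<1<r$, so $\varphi_p>0$ and $\hat z>0$. If $q\le r$, then $y>0$ and $\alpha>D$, since $\alpha\le D$ would give $q\ge\beta\ge1/D>r$. If $q>r$, then $\alpha<\sigma$, since otherwise $q<\beta\le r$. At fixed $\Lambda$, the $D$-derivative of $y$ is negative on the interval where $q>r$. This interval contains $D=\alpha$, where $y=0$. Thus $\hat y>0$ in all cases.

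The coefficients of Eq.~(\ref{AB}) converge exponentially, and the limiting system has exponents $\pm(\alpha+\beta)$, $\pm i(\beta-\alpha)$, $\pm p$ and $\pm q$. The space of square-integrable solutions therefore has dimension two for $\Lambda\ge D^2$, and three for $\Lambda<D^2$ \cite{CL}.

For $\Lambda\ge D^2$, the minor of $\Psi_\alpha,\Psi_q$ in the last two rows of Eq.~(\ref{evans}) is $-y$. At $\alpha=D$ we have $\Psi_q=h_\beta\Psi_\alpha$, and we replace $\Psi_q$ by the limit of $(\Psi_q-h_\beta\Psi_\alpha)/(\alpha^2-D^2)$, which gives the minor $-\hat y$. In either case the minor is nonzero, so no nontrivial square-integrable solution has $A_2(0)=B_2(0)=0$.

For $\Lambda<D^2$, the minors of $\Psi_\alpha,\Psi_q$ and of $\Psi_\alpha,\Psi_p$ are $-y$ and $z$, which never vanish together. The square-integrable solutions with $A_2(0)=B_2(0)=0$ thus form a line. It contains $\Psi=X\Psi_\alpha+y\Psi_p+z\Psi_q$, with $X=\varphi_p\varphi_q/V^2-1$, because
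\begin{equation}
Vn_\beta X=y\varphi_p-zV,\qquad Vn_\alpha X=z\varphi_q-yV.\label{dir}
\end{equation}
The solution $\Psi$ vanishes identically at $\alpha=D$ and at $\beta=D$. Hence $\hat\Psi=\Psi/[(\alpha^2-D^2)(\beta^2-D^2)]$ extends to these points, and remains exponentially decaying. It suffices to show that $\hat\Psi$ violates one of the two remaining boundary conditions. For $\Psi$ these are $T_A=T_B=0$, where
\begin{align}
T_A&=-\alpha^2M_\alpha X+\frac{\Lambda-\eps h_p}{D^2}\,y-\frac{\eps h_q}{q^2}\,z,\label{TA}\\
T_B&=-\beta^2M_\beta X-\frac{\eps h_p}{p^2}\,y-\frac{\Lambda+\eps h_q}{D^2}\,z.\label{TB}
\end{align}
We denote by $\hat T_A$ the corresponding quantity for $\hat\Psi$. Eliminating $X$ by the first of Eqs.~(\ref{dir}) gives
\begin{equation}
T_A=y\left[\frac{\Lambda-\eps h_p}{D^2}-\frac{\alpha^2M_\alpha h_\beta\varphi_p}{V}\right]+z(\alpha^2-D^2)\left[\alpha^2n_\alpha h_\beta-\eps S\right].\label{TA2}
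\end{equation}

We also need the values at $\eps=\eps_c$. Let $\bar n=(n_\alpha+n_\beta)/2$ and $j_\kappa=bh_\kappa/\kappa^2$. The sum of Eqs.~(\ref{dir}) is $b(yh_p+zh_q)=V\bar nX-\Lambda(y-z)/2$. Inserting it in Eqs.~(\ref{TA})-(\ref{TB}), and using Eq.~(\ref{e2}), we find
\begin{align}
\sigma^2T_A(\eps_c)/\Lambda&=\left(\theta^{-1}-\tfrac12\right)y-\left(j_q-\tfrac12\right)z+C_AX,\label{TAc}\\
\sigma^2T_B(\eps_c)/\Lambda&=\left(j_p-\tfrac12\right)y-\left(\theta^{-1}-\tfrac12\right)z-C_BX,\label{TBc}
\end{align}
where
\begin{align}
r^2\Lambda C_A&=\theta\alpha^2(\beta-\alpha)+(1-\theta)(\bar n-\alpha^4n_\alpha),\\
r^2\Lambda C_B&=\theta\beta^2(\beta-\alpha)+(1-\theta)(\beta^4n_\beta-\bar n).
\end{align}
By Eq.~(\ref{e1}), and since $r^2\Lambda(\beta^4C_A-C_B)=(1-\theta)(\beta^4-1)(n_\alpha-n_\beta)/2$, these constants satisfy
\begin{equation}
2\Lambda C_A\ge V(n_\alpha-n_\beta)>0,\qquad C_B\le\beta^4C_A.\label{Cineq}
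\end{equation}

\subsection{Attractive or vanishing impurity: $b_2\le0$}

First, $\hat T_A$ is nonincreasing in $\eps$. Indeed, Eq.~(\ref{TA2}) and $\varphi_p/h_p=1/p-p+b$ give
\begin{equation}
-\frac{\partial T_A}{\partial\eps}=\frac{yh_p}{V}\left[\frac{\sigma^2}{D^2}-1-\alpha^2h_\beta\Big(p-\frac1p-b\Big)\right]+z(\alpha^2-D^2)S .
\end{equation}
At fixed $\Lambda$, the bracket decreases with $D$, and by Eq.~(\ref{e2}) it vanishes at $D=\beta$. It thus has the sign of $\beta^2-D^2$, and $-\partial_\eps\hat T_A\ge0$.

It remains to show that $\hat T_A(\eps_c)>0$. Write $r^2C_A=c_0+\gamma V$, where $c_0=\alpha^2/(\alpha+\beta)>0$ and $\gamma$ does not depend on $D$ at fixed $\Lambda$. Equations (\ref{dir}) and the definition of $z$ imply $X=\sigma^2yz-h_\alpha y-h_\beta z$. After this substitution in Eq.~(\ref{TAc}), the coefficient of $y$ vanishes at $D=\beta$ and that of $z$ at $D=\alpha$, again by Eq.~(\ref{e2}). Dividing out the corresponding factors, we obtain
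\begin{equation}
\frac{\hat T_A(\eps_c)}{\Lambda}=\frac{\alpha^2}{D^2}\,\hat y-br^2S\hat z+c_0\sigma^2\hat y\hat z+\gamma\left(\sigma^2V\hat y\hat z-h_\alpha\hat y-h_\beta\hat z\right).
\end{equation}
By Eq.~(\ref{yz}), the last parenthesis equals $(\xi\zeta-1)/V$, and $\sigma^2V^2\hat y\hat z>\xi\zeta$. The last two terms therefore add up to more than $r^2C_A(\xi\zeta-1)/V^2\ge0$. The first two are nonnegative. Hence $\hat T_A>0$ for all $\eps\le\eps_c$.

\subsection{Repulsive impurity: $b_2>0$}

Now $\eps<0$, $D<1<\beta$, and $\varphi_p,z>0$. If $M_\alpha\le0$, both brackets in Eq.~(\ref{TA2}) are positive, so $\hat T_A>0$. If $M_\alpha>0$, then $\alpha>D$ and $y>0$. If in addition $X\le0$, Eq.~(\ref{TA}) gives $T_A>0$.

We are left with $X,y,z>0$. Then $T_A$ and $T_B$ both decrease strictly with $\eps$. If both vanished at some $\eps<\eps_c$, Eqs.~(\ref{TAc})-(\ref{TBc}) would give
\begin{equation}
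C_AX<\left(j_q-\tfrac12\right)z-\left(\theta^{-1}-\tfrac12\right)y,\qquad
C_BX>\left(j_p-\tfrac12\right)y-\left(\theta^{-1}-\tfrac12\right)z.\label{two}
\end{equation}
We first deduce that $y>z$. Since $h/\kappa$ increases for $b>0$, we have $h_q-h_p\ge h_q(q-p)/q\ge\Lambda h_q/q^2$. Thus $\varphi_q-\varphi_p\ge2\Lambda(j_q-1)$. The difference of Eqs.~(\ref{dir}), together with Eqs.~(\ref{Cineq}) and (\ref{two}), now yields
\begin{equation}
(z-y)(V+\varphi_p)=V(n_\alpha-n_\beta)X-(\varphi_q-\varphi_p)z\le2\Lambda\left[C_AX-(j_q-1)z\right]<\Lambda(z-y).
\end{equation}
As $V+\varphi_p=2V+\Lambda+2bh_p>\Lambda$, this forces $y>z$.

The first inequality in Eq.~(\ref{two}) then gives $0<C_AX<(j_q-\theta^{-1})z$. In particular $j_p>j_q>1$, so the second gives $C_BX>(j_p-\theta^{-1})z$. The function $\kappa(j_\kappa-\theta^{-1})$ has derivative $b^2/(\kappa+r)^2-\theta^{-1}<0$. Hence
\begin{equation}
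\frac{C_B}{C_A}>\frac{j_p-\theta^{-1}}{j_q-\theta^{-1}}\ge\frac qp\ge\sqrt{\frac{1+\Lambda}{1-\Lambda}}\ge e^{\Lambda}\ge\beta^4,
\end{equation}
where we used $\Lambda<D^2<1$ and $\Lambda=2\sinh(2\ln\beta)\ge4\ln\beta$. This contradicts Eq.~(\ref{Cineq}) and completes the proof.

\section{Expansion near the threshold}\label{app:exp}

For small $|\lambda|$, the rates $K_1,p,q$ stay away from zero, and the associated three-dimensional space of solutions depends analytically on $\lambda$. The sound wave $\Psi_{\alpha_2}$ is also analytic at $\lambda=0$, with $K_2=\lambda+O(\lambda^3)$. At $\lambda=0$, the resulting four-dimensional space is spanned by the two decaying solutions of $\Lp Y=0$, with $Z=0$, and by $Z=(u,0)$ and $Z=(0,f/\tau)$, with $Y=0$.

On this space the map to $\big(Y_1,Y_2,Z_2,Z_1'-b_1Z_1\big)\big|_{x=0}$ is invertible, because the Dirichlet problem for $\Lp$ has no kernel and $u'(0)\neq0$. There is thus a unique solution, analytic in $\lambda$, with data $(1,0,0,0)$. It is real for real $\lambda$. For $\re\lambda>0$, it is an eigenfunction exactly when $Y_1'(0)=b_1$.

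This solution equals $(Y^0,0)$ at $\lambda=0$, and its $\lambda$-derivative there is $(0,2Z^0)$. At large $x$, the second of Eqs.~(\ref{bdg}) reads $(4-K_2^2)Y_1=-2\lambda Z_1$ on the sound wave. The slowly decaying tails are therefore
\begin{equation}
Z_1\sim\left[2\lambda Z_\infty+O(\lambda^2)\right]e^{-K_2x},\qquad Y_1\sim-\left[\lambda^2Z_\infty+O(\lambda^3)\right]e^{-K_2x}.
\end{equation}
Apart from its tail, $Y$ differs from $Y^0$ by an exponentially localized term of order $\lambda^2$. Integrating the tail gives $\langle Z^0,Y\rangle=m-\lambda Z_\infty^2+O(\lambda^2)$. Two applications of Green's formula yield
\begin{equation}
Y_1'(0)-b_c=\langle Y^0,\Lp Y\rangle=-2\lambda\langle\Lm Z^0,Z\rangle=-4\lambda^2\langle Z^0,Y\rangle,
\end{equation}
which proves Eq.~(\ref{disp}). The construction is smooth in $b_1$, $b_2$ and $v_0$, including at $v_0=0$. The remainder is thus uniform in the two limits considered in Sec.~IV.

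\section{The weak-trap limit}\label{app:trap}

Let $\eta$ be the positive ground state of the dark component in the trap, without impurity. It satisfies $H^0\eta=0$, where $H^0=-\partial_x^2+\Omega^2x^2+2(\eta^2-1)\ge0$. Also $0<\eta\le1$, and $\eta\to1$ locally uniformly as $\Omega\to0$ \cite{GP}.

\subsection{Convergence of the states}

Following Ref.~\cite{LM}, write $(u_d,u_b)=\eta\,(F,G)$ with $F,G$ real. Up to a constant, the energy becomes
\begin{equation}
\mathcal G_\Omega=\|\eta F'\|^2+\|\eta G'\|^2+D^2\|\eta G\|^2+\|\eta^2(F^2+G^2-1)\|^2+b_2\eta(0)^2G(0)^2 .
\end{equation}
A minimizer exists, since the trap is confining. Testing with $(F,G)=(u,v)$ shows that $\limsup_{\Omega\to0}\min\mathcal G_\Omega\le\mathcal G[u,v]$. The last term is controlled by a small fraction of the others, plus a constant, through the trace inequality on $[0,1]$. The minimizers are therefore bounded in $H^1_{\rm loc}$. By lower semicontinuity and Eq.~(\ref{min}), they converge locally uniformly to $(u,v)$, and each of the four norms converges to its value at $(u,v)$. Weak convergence and convergence of the norms give
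\begin{equation}
v_\Omega\to v,\qquad u_\Omega^2+v_\Omega^2-\eta^2\to u^2+v^2-1\qquad\text{in }L^2 .
\end{equation}
The density $\rho=u_\Omega^2+v_\Omega^2$ obeys $\rho''\ge4(\rho-1)\rho$, so $\rho\le\max(1,\rho(0))$ is uniformly bounded. Consequently, $u_\Omega^2-\eta^2$, $u_\Omega v_\Omega$ and $v_\Omega^2$ converge in $L^2$ to $u^2-1$, $uv$ and $v^2$.

\subsection{Convergence of the eigenvalues}

As reference operators we take $\Lm^0=\diag(H^0,H^0+D^2)$ and $\Lp^0=\Lm^0+\diag(4\eta^2,0)$, with the conditions (\ref{bc}) for $b_1=0$. Consider
\begin{equation}
\Lp^0Y+2\lambda Z=F_1,\qquad\Lm^0Z-2\lambda Y=F_2,
\end{equation}
with $\lambda$ in a compact subset of $\re\lambda>0$. Let $N$ be the $H^1$ norm of $(Y,Z)$, let $\Phi$ be the dual norm of $(F_1,F_2)$, and let $\mathcal E=\langle Y,\Lp^0Y\rangle+\langle Z,\Lm^0Z\rangle$. Below, $C$ is independent of $\Omega$.

Pair the two equations with $Y$ and $Z$, respectively, divide by $\lambda$, and add the real parts. This gives $\mathcal E\le C\Phi N$. Pairing them instead with $Z$ and $Y$, and using the Cauchy-Schwarz inequality for the nonnegative forms $\mathcal L_\pm^0$, gives
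\begin{equation}
\|Y\|^2+\|Z\|^2\le C\big(\mathcal E+\mathcal E^{1/2}N+\Phi N\big).
\end{equation}
Since $N^2\le\mathcal E+3(\|Y\|^2+\|Z\|^2)$, we conclude that $N\le C\Phi$. The solution operator $R_\Omega(\lambda)$ exists, by the Fredholm alternative for $\Omega>0$ and by Fourier transformation for $\Omega=0$. It is uniformly bounded, and it converges weakly to $R_0(\lambda)$ because the coefficients converge locally uniformly.

The full BdG operator differs from the reference one by the $b_1$ boundary term and by the potentials just shown to converge in $L^2$. We factor this difference as $P_\Omega^*Q_\Omega$, using evaluation at $x=0$ and square roots of the potentials. The factors are compact on $H^1$ and converge in norm. Therefore $Q_\Omega R_\Omega(\lambda)P_\Omega^*$ is an analytic family of compact operators that converges in norm, locally uniformly in $\re\lambda>0$. The BdG eigenvalues are the points where $1+Q_\Omega R_\Omega P_\Omega^*$ is not invertible. By the operator version of Rouch\'e's theorem \cite{GS}, the number of such points inside a contour, counted with multiplicity, is unchanged by a perturbation that is sufficiently small on the contour. Applying this to a small circle around a root of Eq.~(\ref{evans}) proves the statement of Sec.~\ref{sec:trap}.

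\end{document}
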